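# Lagrangian mean curvature flow of semiconvex potentials: the threshold is $n^{-1/2}$ up to a logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smoczyk and Wang proved that a Lagrangian graph in $T^{2n}$ with convex potential flows smoothly to a flat torus. We prove this under the assumption $D^2u\ge-\frac{2}{3\sqrt{n+7}}I$. For large $n$, we construct graphs with $D^2u\ge -\frac{C\log n}{\sqrt n}I$ that become singular in finite time. We also prove convergence on a neighbourhood of the almost isoclinic condition of Lee and Wang, and show that such a neighbourhood must be exponentially thin in $\sqrt n$.

## 1. Introduction

Let $n\ge2$, and let $\Sigma\subset T^{2n}=\mathbb C^n/(\mathbb Z^n+i\mathbb Z^n)$ be a smooth Lagrangian graph over $T^n$. It lifts to $\{x+iDu(x)\}$, where $D^2u$ is periodic. Let $\lambda_i$ be the eigenvalues of $D^2u$, and call $\theta_i=\arctan\lambda_i$ the *angles*. The *spread* at a point is $\theta_{\max}-\theta_{\min}$. While the mean curvature flow remains graphical, it is given by
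$$u_t=\sum_i\arctan\lambda_i. \tag{1}$$

### Previous results

* Smoczyk and Wang [SW] proved long-time existence and convergence to a flat torus when $D^2u>0$, and, by a rotation, when $\|D^2u\|<1$. Chau, Chen and He [CCH] treated entire graphs.
* Chau, Chen and Yuan [CCY] allowed $\|D^2u\|\le1+\eta(n)$. After rotation this allows slightly negative Hessians. Their $\eta(n)>0$ comes from a compactness argument, which gives no estimate of its size.
* Tsai, Tsui and Wang [TTW1, TTW2] treated two-convex potentials: $\lambda_i+\lambda_j>0$ and $1+\lambda_i\lambda_j>0$ for $i\neq j$.
* Lee and Wang [LW1, LW2] removed the condition on $\lambda_i+\lambda_j$. For graphs, their *almost isoclinic* condition is $1+\lambda_i\lambda_j>0$, that is, spread less than $\pi/2$. They prove long-time existence for entire graphs with bounded Hessian. They also treat some non-graphical Lagrangians, which we do not consider.

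Apart from the perturbation in [CCY], all these results require the spread to be at most $\pi/2$. This is where convexity in the Lagrangian Grassmannian ends.

### New results

Put
$$\eta_n=\frac{2}{3\sqrt{n+7}}.$$

**Theorem 1.** *The mean curvature flow of $\Sigma$ exists for all time, and converges smoothly and exponentially to a flat Lagrangian torus, in each of the following cases.*

*(a) $D^2u\ge-\eta_nI$. More generally, all angles at all points lie in one closed interval of length $\pi/2+\eta_n$.*

*(b) $D^2u\ge-KI$ for some $K\geq 0$, and the spread is everywhere at most $\pi/2+\varepsilon(n,K)$. Here $\varepsilon(n,K)>0$ depends only on $n$ and $K$.*

Case (b) includes every convex, two-convex or almost isoclinic graph in $T^{2n}$.

Theorem 1 follows from a result for entire graphs. Call $u_0\in C^\infty(\mathbb R^n)$ *admissible* if each of its derivatives of order at least two is bounded.

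**Theorem 2.** *Let $u_0$ be admissible, and assume one of the following.*

*(a) $|\theta_i|\le\pi/4+\eta_n/2$ for all $i$. This holds if $\|D^2u_0\|\le1+\eta_n$.*

*(b) $\|D^2u_0\|\le\Lambda$ and $\lambda_i\lambda_j\ge-1-\varepsilon_0$ for all $i,j$, where $\varepsilon_0=\varepsilon_0(n,\Lambda)>0$ is sufficiently small.*

*Then (1) has a smooth solution on $\mathbb R^n\times[0,\infty)$ with initial value $u_0$, and $|D^ku|\le C_kt^{1-k/2}$ for $k\ge3$. In case (a), $|\theta_i|<\pi/4+\eta_n$ for all time. In case (b), $\|D^2u\|\le\Lambda+1$ for all time.*

The next theorem shows that little room remains.

**Theorem 3.** *Let $n$ be sufficiently large and let $2400\,n^{-1/2}\log n\le\ell\le1$. There is a smooth Lagrangian graph in $T^{2n}$ with*
$$D^2u\ge-(\tan\ell)\,I,\qquad \theta_{\max}-\theta_{\min}\le\frac\pi2+e^{-\ell\sqrt n/2400},$$
*whose mean curvature flow develops a singularity in finite time.*

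This is a singularity of the submanifold, not just a loss of graphicality.

Let $K_n$ be the supremum of those $K$ for which $D^2u\ge-KI$ implies the conclusion of Theorem 1. Then, for large $n$,
$$\frac{2}{3\sqrt{n+7}}\le K_n\le\frac{C\log n}{\sqrt n}.$$
Theorem 3 also forces $\varepsilon(n,K)\le e^{-c(K)\sqrt n}$ for fixed $K>0$ and large $n$. So $\pi/2$ is the best dimension-independent bound on the spread. We do not know whether the logarithm is necessary, and our $\varepsilon(n,K)$ is not explicit.

## 2. Preliminaries

We use two known facts.

**(F1)** For admissible data, (1) has a smooth short-time solution. It is admissible at each time, and $D^2u(\cdot,t)$ is continuous in $t$ in the supremum norm. See [CCH, Prop. 5.1], and [CCY, Prop. 2.1] with its proof.

**(F2)** Suppose a smooth solution on $\mathbb R^n\times(0,T)$ satisfies $\|D^2u\|\le\Lambda$ and
$$3+\lambda_i^2+2\lambda_i\lambda_j\ge0\quad\text{for all }i,j. \tag{2}$$
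Then $|D^ku|\le C(n,k,\Lambda)\,t^{1-k/2}$ for $k\ge3$. This is the rescaled interior estimate of Nguyen and Yuan [NY, Thm. 1.1], followed by Schauder estimates; see [CCY, §2].

Condition (2) holds if all $|\theta_i|\le\pi/3$, or if all $\lambda_i\lambda_j\ge-3/2$. By (F1) and (F2), a solution can be continued as long as its Hessian stays bounded and (2) holds.

Write $g=I+(D^2u)^2$ and $\mathcal L=\partial_t-g^{ij}\partial_i\partial_j$. At a point where $D^2u$ is diagonal, put
$$h_{ijk}=\cos\theta_i\cos\theta_j\cos\theta_k\,u_{ijk}.$$
This is symmetric in all three indices.

**Lemma 4.** *For $\phi\in C^2$ and any solution of (1),*
$$\mathcal L\sum_i\phi(\theta_i)=-\sum_{i,j,k}c_{ij}h_{ijk}^2=-\frac13\sum_{i,j,k}(c_{ij}+c_{jk}+c_{ik})h_{ijk}^2. \tag{3}$$
*Here $c_{ij}=(\phi'(\theta_i)-\phi'(\theta_j))\cot(\theta_i-\theta_j)$ if $\theta_i\ne\theta_j$, and $c_{ij}=\phi''(\theta_i)$ otherwise.*

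*Proof.* Differentiating (1) twice gives
$$\mathcal Lu_{ii}=-\sum_{j,k}g^{jj}g^{kk}(\lambda_j+\lambda_k)u_{ijk}^2.$$
Put $P=\phi\circ\arctan$ and $p_i=\phi'(\theta_i)$, so that $P'(\lambda_i)=p_i/(1+\lambda_i^2)$. The second derivative formula for $\operatorname{tr}P(D^2u)$ gives
$$
\begin{aligned}
\mathcal L\sum_iP(\lambda_i)&=\sum_iP'(\lambda_i)\mathcal Lu_{ii}-\sum_{i,j,k}g^{kk}\frac{P'(\lambda_i)-P'(\lambda_j)}{\lambda_i-\lambda_j}u_{ijk}^2\\
&=-\sum_{i,j,k}\Big[p_i\lambda_j+p_j\lambda_i+\frac{p_i(1+\lambda_j^2)-p_j(1+\lambda_i^2)}{\lambda_i-\lambda_j}\Big]h_{ijk}^2.
\end{aligned}
$$
Quotients are read as limits when $\lambda_i=\lambda_j$. The bracket equals $(p_i-p_j)\frac{1+\lambda_i\lambda_j}{\lambda_i-\lambda_j}=c_{ij}$. The symmetry of $h$ gives the second equality in (3). ∎

Call a continuous function $W$ a *subsolution* if, at each point with $t>0$, some $C^2$ function $\Psi$ touches $W$ locally from below and has $\mathcal L\Psi\le0$ at that point.

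A bounded subsolution satisfies $W\le\sup W(\cdot,0)$. Indeed, $\mathcal L(|x|^2+(2n+1)t)\ge1$. So for each $\nu>0$, the maximum of $W-\nu(|x|^2+(2n+1)t)$ over $\mathbb R^n\times[0,T]$ occurs at $t=0$.

To handle repeated angles we average them, as in [CCY, §4]. Suppose $\theta_{\max}$ has multiplicity $m$ at a point. Choose a smooth $\chi$ with
$$\chi(\theta)=\theta/m\ \text{ near }\theta_{\max},\qquad \chi=0\ \text{ near the other angles}. \tag{4}$$
Then $\sum_i\chi(\theta_i)$ touches $\theta_{\max}$ from below at that point.

If the spread is at most $\pi/2$, all the $c_{ij}$ associated with $\chi$ are nonnegative. Since $-u$ also solves (1), we obtain:
$$\theta_{\max}\text{ and }-\theta_{\min}\text{ are subsolutions while the spread is at most }\pi/2. \tag{5}$$

## 3. A maximum principle beyond spread $\pi/2$

For larger spread, some $c_{ij}$ are negative. However, (3) only requires the sums $c_{ij}+c_{jk}+c_{ik}$ to be nonnegative. The full symmetry of $h$ is exploited in a similar way in Yuan's Bernstein theorem [Y]. We make these sums nonnegative by adding a cubic correction to the largest angle.

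Fix $0<\delta\le1/\sqrt5$ and set
$$\alpha=\frac\pi4-\frac\delta2,\qquad\gamma=\frac\pi4+\frac\delta2,\qquad\kappa=\frac1{1-4\delta^2},\qquad q(\theta)=\frac\kappa3(|\theta|-\alpha)_+^3.$$
The function $q$ is even, convex and $C^2$. Also $\delta<\alpha$ and $\gamma<\pi/3$.

**Lemma 5.** *Let $\gamma\ge\theta_1>\theta_2>\theta_3\ge-\gamma$ and $w_1\ge w_2\ge w_3\ge w_1-1$. Put $p_i=q'(\theta_i)+w_i$. Then*
$$S:=\sum_{i<j}(p_i-p_j)\cot(\theta_i-\theta_j)\ge0.$$

*Proof.* Let $a=\theta_1-\theta_2$, $b=\theta_2-\theta_3$ and $d=a+b$. The statement is unchanged if we negate all $\theta_i,w_i$ and reverse their order. We may therefore assume $a\ge b$, so that $b+d\le3\gamma<\pi$.

We have $p_1\ge p_2\ge p_3$ and
$$S\sin a\sin b\sin d=(p_2-p_3)\sin a\sin(b+d)+(p_1-p_2)\sin b\sin(a+d). \tag{6}$$
If $a+d\le\pi$, both terms are nonnegative.

Suppose $a+d>\pi$, and put
$$e=d-\pi/2,\qquad y=-\theta_3-\alpha,\qquad z=-\theta_2-\alpha=y-b.$$
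Then $e=y-(\gamma-\theta_1)\le y\le\delta$, and
$$0<a+d-\pi=2e-b\le y+z.$$
Hence $e>0$, $|z|<y$ and $\theta_2<0$. The factors in (6) satisfy
$$
\begin{aligned}
p_2-p_3&\ge\kappa(y^2-z_+^2),\\
p_1-p_2&\le1+\kappa\delta^2+\kappa z_+^2=\kappa(1-3\delta^2+z_+^2),\\
\sin a\sin(b+d)&=\sin^2d-\sin^2b\ge1-\delta^2-(y-z)^2\ge0,\\
-\sin b\sin(a+d)&=\sin b\sin(2e-b)\le y^2-z^2.
\end{aligned}
$$
It therefore suffices to prove
$$(y^2-z_+^2)\big(1-\delta^2-(y-z)^2\big)\ge(1-3\delta^2+z_+^2)(y^2-z^2).$$

If $z\ge0$, this follows from $(y-z)^2+z^2\le y^2\le\delta^2$.

If $z=-\sigma y$ with $0<\sigma<1$, the left side minus the right side, divided by $y^2$, is at least
$$1-\delta^2-\delta^2(1+\sigma)^2-(1-3\delta^2)(1-\sigma^2)=\delta^2(1-\sigma)^2+(1-5\delta^2)\sigma^2\ge0.\qquad∎$$

**Proposition 6.** *Let $M=\max_i|\theta_i|$. While $M\le\gamma$, the function*
$$W=M+\sum_iq(\theta_i)$$
*is a subsolution.*

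*Proof.* Fix a point. Replacing $u$ by $-u$ if necessary, assume $M=\theta_{\max}$ there. With $\chi$ as in (4), the function $\Psi=\sum_i(q+\chi)(\theta_i)$ touches $W$ from below.

Apply Lemma 5 with $w_i=\chi'(\theta_i)\in\{0,1/m\}$. It gives $c_{ij}+c_{jk}+c_{ik}\ge0$ whenever the three angles are distinct.

If some of the three angles coincide, perturb them within $[-\gamma,\gamma]$ and pass to the limit. This is valid because $\chi'$ is constant near each angle and $q\in C^2$.

Now (3) gives $\mathcal L\Psi\le0$. ∎

## 4. Global existence and convergence

### Proof of Theorem 2(a)

Write $\eta=\eta_n$ and take $\delta=2\eta$. Since $n\ge2$, we have $\delta^2\le16/81<1/5$.

Initially $|\theta_i|-\alpha\le3\eta/2$, so
$$W(\cdot,0)\le W_0:=\frac\pi4+\frac\eta2+\frac98\kappa n\eta^3.$$
On the other hand,
$$\gamma+q(\gamma)=\frac\pi4+\eta+\frac83\kappa\eta^3.$$
Since $\kappa^{-1}=1-16\eta^2$, the inequality $W_0<\gamma+q(\gamma)$ is equivalent to
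$$\frac94\eta^2\Big(n+\frac{128}{27}\Big)<1.$$
This holds because $128/27<7$.

While $M\le\gamma$, Proposition 6 gives $M+q(M)\le W\le W_0$. Thus $M\le\gamma'$ for a fixed $\gamma'<\gamma$. By continuity in time, this bound holds throughout the existence interval. Since $\gamma=\pi/4+\eta<\pi/3$, (F1) and (F2) complete the proof. ∎

### Proof of Theorem 2(b)

We compare $u$ with an almost isoclinic solution. The idea of scaling the initial potential is taken from [CCY, §2].

Let $\tilde u$ be the solution with initial value $(1-\varepsilon_0)u_0$. Initially,
$$\tilde\lambda_i\tilde\lambda_j\ge-(1-\varepsilon_0)^2(1+\varepsilon_0)\ge-1+\varepsilon_0.$$
Since the Hessian is bounded, the supremum of the initial spread is less than $\pi/2$. By (5) and continuity, the initial upper bounds for the spread, for $\tilde\theta_{\max}$ and for $-\tilde\theta_{\min}$ persist. Hence $\tilde u$ exists for all time, with $\|D^2\tilde u\|\le\Lambda$ and $\tilde\lambda_i\tilde\lambda_j\ge-1$.

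Put $\sigma=1/(8\Lambda+4)$. If $\varepsilon_0$ is small, then
$$\|D^2u-D^2\tilde u\|\le\sigma \tag{7}$$
holds for a short time. Consider any interval $[0,T]$ on which it holds. There $\|D^2u\|\le\Lambda+1$ and $\lambda_i\lambda_j\ge-5/4$. By (F2),
$$|D^3u|+|D^3\tilde u|\le Ct^{-1/2},\qquad C=C(n,\Lambda).$$

Fix $x_0$ and set
$$v=u-\tilde u-\varepsilon_0\big(u_0(x_0)+Du_0(x_0)\cdot(x-x_0)\big).$$
Then $v_t=a^{ij}v_{ij}$ with $0<(a^{ij})\le I$, and $v$ has at most quadratic growth. The maximum principle gives
$$|v(x,t)|\le\varepsilon_0\Lambda\big(\tfrac12|x-x_0|^2+nt\big).$$
For a unit vector $e$, take the second difference of $v$ at $x_0$ with step $\rho=\varepsilon_0^{1/3}\sqrt t$. This yields
$$|v_{ee}(x_0,t)|\le\varepsilon_0\Lambda\Big(1+\frac{4nt}{\rho^2}\Big)+\frac{C\rho}{\sqrt t}\le C'(n,\Lambda)\,\varepsilon_0^{1/3}.$$

For small $\varepsilon_0(n,\Lambda)$, this improves the bound in (7) to $\sigma/2$. So (7) holds throughout the existence interval, and (F1) and (F2) complete the proof. ∎

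### Proof of Theorem 1

We use the rotation of [SW, §5] and [Y]. Suppose $|\theta_i-\sigma|\le b<\pi/2$ everywhere, for constants $\sigma,b$. The map $x\mapsto x\cos\sigma+Du\sin\sigma$ has symmetric differential, with eigenvalues
$$\cos(\theta_i-\sigma)/\cos\theta_i\ge\cos b.$$
It is therefore a diffeomorphism of $\mathbb R^n$. Multiplying the lift of $\Sigma$ by $e^{-i\sigma}$ thus gives an entire gradient graph with angles $\theta_i-\sigma$.

Let $u_0$ be its potential. The deck transformations act on the new base by a lattice of translations, and $D^2u_0$ is periodic for this lattice. Hence $u_0=P+v_0$, with $P$ a quadratic polynomial and $v_0$ periodic. In particular, $u_0$ is admissible.

In case (a), take $\sigma$ to be the midpoint of the given interval. Then Theorem 2(a) applies. The condition $D^2u\ge-\eta_nI$ is covered by the interval $[-\eta_n,\pi/2]$.

In case (b), take the midpoint of $[-\arctan K,\pi/2]$. The rotated graph has $\|D^2u_0\|\le\Lambda=\tan(\pi/4+\frac12\arctan K)$ and
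$$1+\lambda_i\lambda_j=\frac{\cos(\theta_i-\theta_j)}{\cos\theta_i\cos\theta_j}\ge-(1+\Lambda^2)\,\varepsilon(n,K).$$
So Theorem 2(b) applies with $\varepsilon(n,K)=\varepsilon_0(n,\Lambda)/(1+\Lambda^2)$.

Solutions with bounded Hessian are unique by the maximum principle. Hence $v=u-P$ stays periodic, and the flow descends to $T^{2n}$.

Each $\partial_kv$ has mean zero and solves the uniformly parabolic equation $\mathcal L\,\partial_kv=0$ on a fixed torus. By the Harnack inequality, its oscillation decreases by a fixed factor in each unit of time. Thus $Dv$ decays exponentially. Interpolation with the bounds of Theorem 2 gives exponential decay of all its derivatives.

The graphs therefore converge exponentially to the flat graph of $DP$. The mean curvature and its derivatives also decay exponentially, so the parametrized flow converges smoothly. ∎

## 5. Singular graphs: proof of Theorem 3

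We place an $O(n)$-invariant graph with a shallow neck between two bulges into a large torus. The torus destroys the rotational symmetry, so the flow does not reduce to a curve flow.

Equivariant neckpinches, the heat equations in §5.2, and the idea of playing the Liouville primitive against connectedness come from Neves [N1, N2, N3]. Our argument uses only the maximum principle and a covering space.

In this section $C$ denotes absolute constants, and $n$ is large. Put
$$\tau=\ell/100,\qquad\varepsilon=e^{-\tau\sqrt n/12}.$$
Then $\varepsilon\le n^{-2}$ and $n\tau^2\ge(24\log n)^2$.

### 5.1 The initial graph

Use polar coordinates $re^{i\psi}$ in $\mathbb C$, and put $\xi=(\psi+\ell/2)/\tau$. The sector $-\ell\le\psi\le0$ becomes $|\xi|\le50$.

Fix a smooth function $b:\mathbb R\to[0,1]$ that equals $1$ for $43\le|\xi|\le47$ and vanishes outside $42<|\xi|<48$. Define a curve $\Gamma$ in three pieces:

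1. It leaves the origin along the ray $\psi=-\ell$ until $r=1$.
2. It follows $r^2=1+\varepsilon b(\xi)$ until $\psi=0$.
3. It follows the positive real axis to infinity.

Round the two corners inside $\{|\xi|>49,\ 1/2<r<3/2\}$, keeping $r$ and $\psi$ nondecreasing there.

Let $\beta$ be the angle from the radial direction to the tangent of $\Gamma$. Where $b\ne0$, we have $|\beta-\pi/2|\le C\varepsilon/\tau<\tau$ and $\psi\le-2\tau$. Elsewhere $0\le\beta\le\pi/2$, and $\beta=0$ where $\psi=0$. Consequently
$$-\ell\le\psi+\beta<\pi/2.$$

Thus $\Gamma$ is the graph of a function $U'$ on $[0,\infty)$ that is linear near $0$ and vanishes on $[2,\infty)$. The set
$$L=\{\zeta e:\ \zeta\in\Gamma,\ e\in S^{n-1}\subset\mathbb R^n\}$$
is the smooth gradient graph of $U(|x|)$. Its angles are $\psi+\beta$ once and $\psi$ with multiplicity $n-1$. They are at least $-\ell$, and the spread is
$$\beta\le\pi/2+C\varepsilon/\tau\le\pi/2+\sqrt\varepsilon.$$
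These are the bounds in Theorem 3.

Normalize $U=0$ on $[2,\infty)$, and extend $U(|x|)$ periodically with period lattice $R\mathbb Z^n$, obtaining a potential $u$. We take $R>2+\varepsilon^{-2}$ sufficiently large, depending on $n$ and $\ell$. Scaling by $1/R$ gives a graph in $T^{2n}$ with the same angles.

Suppose, for a contradiction, that the unscaled flow is smooth on $[0,t_*]$, where
$$t_*=\frac{1+\varepsilon/2}{2n}.$$
Lift it to Lagrangian immersions $F=x+iy:\mathbb R^n\times[0,t_*]\to\mathbb C^n$. The map $F(p,t)-p$ is periodic, so $F$ is proper. By uniqueness, $F(-p,t)=-F(p,t)$. In particular, $F(0,t)=0$.

### 5.2 Caloric functions

Write $\Box=\partial_t-\Delta$, $r=|F|$ and $s=1-2nt\in[-\varepsilon/2,1]$. Call $g$ *caloric* if $\Box g=0$.

The following facts are standard; see [N3, §3.2]. The Lagrangian angle $\Theta$ is caloric, as are
$$w=r^2+2nt\qquad\text{and}\qquad\mu_{ij}=x_iy_j-x_jy_i\quad(i<j).$$
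There is a primitive $f$ of $F^*(x\cdot dy-y\cdot dx)$ with
$$\Box f=-2\Theta,\qquad|\nabla f|\le r.$$
This remains true after adding a constant to $\Theta$, if $f$ is changed by a multiple of $t$.

Normalize $\Theta=f=0$ at time $0$ on the sphere $\{\xi=0\}\subset L$. Then
$$\vartheta=\frac{\Theta}{n\tau}\qquad\text{and}\qquad G=f-s\tau\vartheta$$
are caloric.

On $L$ we have $\Theta=n\tau\xi+\beta-\pi/2$ and $df=r^2d\psi$. Thus, initially on $L$,
$$|\vartheta-\xi|\le1, \tag{8}$$
and, where $|\xi|\le49$,
$$w=1+\varepsilon b(\xi),\qquad|G|=\Big|\varepsilon\tau\int_0^\xi b-\frac{\beta-\pi/2}{n}\Big|\le7\varepsilon\tau. \tag{9}$$

On the whole initial graph, $|\vartheta|\le51$ and $f=x\cdot Du-2u+\text{const}$. Hence $|G|\le C(1+w)$ there. Initially $\mu_{ij}$ vanishes for $|x|\le R-2$ and is bounded by $2|x|$, so $|\mu_{ij}|\le4w/R$.

Along the flow, $\vartheta$ and $y$ are periodic, and $f-x\cdot y$ has periodic differential. Thus $G$ and $\mu$ grow at most linearly, while $w$ grows quadratically. The maximum principle therefore gives, on all of $\mathbb R^n\times[0,t_*]$,
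$$|\vartheta|\le51,\qquad w+|G|\le C(1+r^2),\qquad|\mu_{ij}|\le4w/R. \tag{10}$$

For $z\in\mathbb C^n$, put $Q=\sum z_j^2$. Then $|Q|^2=|z|^4-4|\mu|^2$. Where $Q\ne0$, define
$$\psi=\tfrac12\arg Q\in\mathbb R/\pi\mathbb Z.$$
This extends the polar angle on $L$. For large $R$, (10) gives $|Q|\ge r^2/2$ at every point of the flow with $\varepsilon^2\le r\le\varepsilon^{-2}$.

### 5.3 Localization in the polar angle

**Lemma 7.** *For sufficiently large $R$, the following holds for every $\psi_0$ and $A>0$. Let $g$ be caloric with $g\le A(1+r^2)$. Suppose $g\le0$ initially on*
$$L\cap\{0<r\le\varepsilon^{-2},\ |\psi-\psi_0|\le\tau\}.$$
*Then $g\le CA\varepsilon^2$ at every point of the flow with $\varepsilon\le r\le2$ and $\psi=\psi_0$.*

*Proof.* Consider the ambient function
$$h=r^{-2}\cosh\big(\sqrt n(\psi-\psi_0)\big)$$
on the compact set
$$Z=\{\varepsilon^2\le r\le\varepsilon^{-2},\ |Q|\ge r^2/2,\ |\psi-\psi_0|\le\tau\}\subset\mathbb C^n.$$
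Along the flow, $\Box h=-\operatorname{tr}_PD^2h$, where $P$ is the tangent plane.

First let $z\in Z$ have $\mu(z)=0$, and let $P$ be a Lagrangian plane with $d\mu|_P=0$. Then $z=re^{i\psi}e$ for a real unit vector $e$. Since $\mu$ is the moment map of $O(n)$ and $P$ is Lagrangian, $P$ contains the tangent space $e^{i\psi}e^\perp$ of the orbit. The remaining direction of $P$ is $e^{i(\psi+\varphi)}e$ for some $\varphi$.

Let $E=r^{-2}e^{k\psi}$ with $k=\pm\sqrt n$. Each orbit direction contributes $E_r/r=-2E/r^2$ to the trace. Along a straight line in the remaining direction, $\log r+i\psi$ has first derivative $e^{i\varphi}/r$ and second derivative $-e^{2i\varphi}/r^2$. Therefore
$$
\begin{aligned}
\frac{r^2}{E}\operatorname{tr}_PD^2E&=(k\sin\varphi-2\cos\varphi)^2+2\cos2\varphi-k\sin2\varphi-2(n-1)\\
&=(k\sin\varphi-3\cos\varphi)^2-\cos^2\varphi-2n\\
&\le9-n<0.
\end{aligned}
$$
Hence $\operatorname{tr}_PD^2h<0$ for all such pairs $(z,P)$.

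By compactness, $|\mu|^2+|d\mu|_P|^2$ has a positive lower bound on the set of pairs with $z\in Z$, $P$ Lagrangian and $\operatorname{tr}_PD^2h\ge0$. So there are $N,\mu_0>0$ such that
$$\operatorname{tr}_PD^2h\le2N\,|d\mu|_P|^2\quad\text{whenever }z\in Z,\ |\mu(z)|\le\mu_0.$$
These constants do not depend on $R$. By invariance under $z\mapsto e^{i\sigma}z$, they do not depend on $\psi_0$.

Using (10), take $R$ so large that $|\mu|\le\mu_0$ and $N|\mu|^2\le\varepsilon^4/2\le h/2$ on $F^{-1}(Z)$. Since $\Box|\mu|^2=-2|\nabla\mu|^2$, we have $\Box(h-N|\mu|^2)\ge0$ there. Also
$$\Box(w+4t)^2=8(w+4t)-2|\nabla r^2|^2\ge0.$$
Thus
$$B=\varepsilon^4\big(h-N|\mu|^2+(w+4t)^2\big)$$
is positive and satisfies $\Box B\ge0$ on the compact set $F^{-1}(Z)$. On the lateral boundary:

* where $r=\varepsilon^2$, we have $B\ge1/2$;
* where $r=\varepsilon^{-2}$, we have $B\ge\varepsilon^{-4}$;
* where $|\psi-\psi_0|=\tau$, we have $B\ge\varepsilon^{-4}/4$, because $\cosh(\tau\sqrt n)\ge\varepsilon^{-12}/2$.

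In each case $8B\ge1+r^2$. The initial slice of $F^{-1}(Z)$ lies on $L$, and $g\le0$ there. The maximum principle gives $g\le8AB$. At the points in the statement, $B\le\varepsilon^2+C\varepsilon^4$. ∎

Fix such an $R$, and let
$$\mathcal A=\{(p,t):\varepsilon\le r\le2\}.$$
Applying Lemma 7 to $g=1$ shows that every value of $\psi$ on $\mathcal A$ lies within $\tau$ of $[-\ell,0]$. Thus $\xi$ is a continuous real function on $\mathcal A$, with $|\xi|\le51$.

Given a point of $\mathcal A$ with $\xi=\xi_0$, we apply Lemma 7 to
$$\pm(\vartheta-\xi_0)-2,\qquad\pm(w-1-\varepsilon),\qquad\pm G-7\varepsilon\tau,\qquad w-1,$$
whenever (8) or (9) gives the initial inequality on $|\xi-\xi_0|\le1$. Since $r^2=w-1+s$, we obtain on $\mathcal A$:
$$|\vartheta-\xi|\le3; \tag{11}$$
$$|w-1-\varepsilon|\le C\varepsilon^2,\quad\varepsilon/3\le r^2\le2,\quad|G|\le8\varepsilon\tau\qquad\text{if }44\le|\xi|\le46; \tag{12}$$
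$$r^2\le s+C\varepsilon^2\qquad\text{if }|\xi|\le41. \tag{13}$$

### 5.4 The region between the bulges

Let $I_-=[-46,-44]$ and $I_+=[44,46]$. Identify their four endpoints to obtain a figure eight $Y$.

Define $X:\mathbb R^n\times[0,t_*]\to Y$ to be $\xi$ on $\mathcal A\cap\{\xi\in I_-\cup I_+\}$, and to be the vertex elsewhere. By (12), the values $r=\varepsilon$ and $r=2$ do not occur when $\xi\in I_\pm$. Hence $X$ is continuous.

The domain is simply connected, so $X$ lifts to a map $\tilde X$ into the universal covering tree of $Y$. At time $0$, as $|p|$ increases, $\tilde X$ traverses two consecutive edges: from a vertex $v_0$ to $v_1$ over $I_-$, and from $v_1$ to $v_2$ over $I_+$.

Let $m_-,m_+$ be the midpoints of these edges. Remove them from the tree, and let $V$ be the closure of the component containing $v_1$. Set
$$\Omega=\tilde X^{-1}(V).$$

Since $F(0,t)=0$, we have $\tilde X(0,t)=v_0$ for all $t$. For large $|p|$ we have $r>2$ at all times, so $\tilde X(p,t)=v_2$. This has two consequences.

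First, $\Omega$ is compact. Second, each time slice of $\Omega$ contains a path from $\tilde X^{-1}(m_-)$ to $\tilde X^{-1}(m_+)$. To find it, follow a ray from $0$ until $\tilde X$ first reaches $m_+$, and keep the part after the last preceding visit to $m_-$.

The initial slice of $\Omega$ is $L\cap\{|\xi|\le45\}$. Its lateral boundary lies in $\mathcal A\cap\{|\xi|=45\}$. By (9), (12) and the maximum principle,
$$r^2\le w\le2\quad\text{and}\quad|G|\le8\varepsilon\tau\qquad\text{on }\Omega. \tag{14}$$

### 5.5 The contradiction

Let $t_1=t_*-2\varepsilon^2/n$. For $t\ge t_1$ we have $s\le-\varepsilon/4$. At these times, (13) shows that every point of $\mathcal A$ has $|\xi|>41$. By (11), $\vartheta$ then has the sign of $\xi$, and $|\vartheta|\ge38$.

Since $f=G+s\tau\vartheta$, (14) gives
$$|f|\ge\Big(\frac{38}4-8\Big)\varepsilon\tau>\varepsilon\tau\quad\text{and}\quad f\xi<0\qquad\text{on }\Omega\cap\mathcal A\cap\{t\ge t_1\}. \tag{15}$$
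In particular, $f$ has opposite signs at the two ends of the path from §5.4 at time $t_*$. So there is a point $(p_*,t_*)\in\Omega$ with $f(p_*,t_*)=0$.

Consider the compact set
$$\Omega'=\Omega\cap\{t\ge t_1,\ |f|\le\varepsilon\tau\}.$$
By (15), it is disjoint from $\mathcal A$, and hence from the lateral boundary of $\Omega$. By (14), it follows that $r<\varepsilon$ on $\Omega'$.

On $\Omega'$ put
$$\Phi=r^2+n(t-t_1)-2f^2/\tau^2.$$
Using $|\Theta|\le51n\tau$ and $|\nabla f|\le r<\varepsilon$, we find
$$\Box\Phi=-n+\frac{8f\Theta+4|\nabla f|^2}{\tau^2}\le-n+408n\varepsilon+\frac{4\varepsilon^2}{\tau^2}<0.$$
Hence the maximum of $\Phi$ on $\Omega'$ occurs where $t=t_1$ or $|f|=\varepsilon\tau$. In either case $\Phi\le\varepsilon^2$. But
$$\Phi(p_*,t_*)\ge n(t_*-t_1)=2\varepsilon^2.$$
This contradiction shows that the flow becomes singular no later than $t_*$. ∎
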